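# Fano resonance in a periodic array of narrow slits from one 3×3 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lin, Shipman and Zhang on Fano resonance in a conducting slab with two narrow slits per period. We also recover their resonance expansions and field enhancement. The transmission is the sine of the phase of a single 3×3 determinant, so the dip and the peak follow from the intermediate value theorem. They equal exactly 0 and 1, and the slit width and the Bloch wavenumber may tend to zero independently. The result holds for all slit separations except three, and we prove that the original statement fails at those three.

## 1. The problem and the result

Fix $0<d_0<d$ and an integer $1\le m<2/d$, and put $k_0=m\pi$. The slab $0<y<1$ is pierced by slits of width $\varepsilon$ centred at $x_\pm=\pm d_0/2$ modulo $d$. Outside the conductor, $u$ has locally finite energy and satisfies
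$$\Delta u+k^2u=0,\qquad \partial_\nu u=0\ \text{on the conductor},\qquad u(x+d,y)=e^{i\kappa d}u(x,y).$$
For $(k,\kappa)$ near $(k_0,0)$ put
$$\kappa_n=\kappa+2\pi n/d,\qquad \zeta=\sqrt{k^2-\kappa^2},\qquad \gamma_n=\sqrt{\kappa_n^2-k^2}\quad(n\ne0).$$
Up to evanescent modes $e^{i\kappa_nx-\gamma_n|y|}$, the scattering solution is
$$e^{i\kappa x}\big(e^{-i\zeta(y-1)}+Re^{i\zeta(y-1)}\big)\quad(y>1),\qquad Te^{i\kappa x-i\zeta y}\quad(y<0).$$
A *resonance* is a real or complex $k$ at which there is a nonzero solution with no incident wave.

### Known results

Lin, Shipman and Zhang [1] found two resonances $k^{(1)},k^{(2)}$ near $k_0$. The second is an embedded eigenvalue at $\kappa=0$. It has imaginary part $O(\kappa^2\varepsilon)$ when $\kappa=O(\varepsilon^\varrho)$ with $0<\varrho<1/2$. Put $k_*=\operatorname{Re}k^{(2)}$. Their main theorem [1, §5.2] is the following, with constants independent of $\varepsilon$ and $\kappa$.

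> **(F)** For some $c>0$, the interval $\mathcal I_c=[k_*-c\kappa^2\varepsilon,\ k_*+c\kappa^2\varepsilon]$ contains a point where $|T|=O(\varepsilon)$ and a point where $|T|\ge1-O(\varepsilon)$.

They also show that the field at $k_*$ has order $1/(\kappa\varepsilon)$. Their proof expands the Green functions and imports an invertibility theorem from [2]. It then perturbs eigenvalues and eigenvectors of non-Hermitian matrices, expands the far field, and compares circles in the complex plane. I know of no other proof of (F).

Zhou and Lu [3] gave a Fourier-matching analysis of the resonances of finitely many slits. Exact transmission and reflection zeros near an embedded eigenvalue were obtained by Shipman and Tu [4] and, for waveguides, by Chesnel and Nazarov [5]; see also [6]. Those results perturb a fixed structure under nondegeneracy conditions, and give no uniformity as $\varepsilon\to0$.

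### Statement

Let $\theta=2\pi d_0/d$, and define the following functions of $(k,\kappa)$:
$$\tau=\frac1{d\zeta},\qquad C=\sum_{n\neq0}\frac{\cos n\theta}{d\gamma_n},\qquad S=\sum_{n\ne0}\frac{\sin n\theta}{d\gamma_n},\qquad h=\frac1\pi\ln\frac d{2\pi}+\sum_{n\ne0}\Big(\frac1{d\gamma_n}-\frac1{2\pi|n|}\Big).$$
They are holomorphic near $(k_0,0)$ and real for real arguments. $S$ is odd in $\kappa$ and the others are even. Let $b=\sqrt{(C+i\tau)^2+S^2}$, with $b=C+i\tau$ at $\kappa=0$. Set
$$q=k_0d\,C(k_0,0),\qquad \sigma=\partial_\kappa S(k_0,0),\qquad \eta=\varepsilon|\ln\varepsilon|,\qquad \delta=\eta+\kappa^2 .$$
The absolute real constant $\ell$ is defined in §2. Implied constants never depend on $\varepsilon$ or $\kappa$.

**Theorem.** The following hold for all sufficiently small $\varepsilon>0$ and real $\kappa$, with no relation assumed between them.

**(a) Resonances.** A fixed disc about $k_0$ contains exactly two resonances,
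$$k^{(j)}=k_0+2k_0\varepsilon\Big[\frac{\ln\varepsilon}\pi-\ell-h-i\tau+(-1)^jb\Big]+O(\eta^2),\qquad j=1,2,$$
where $h,\tau,b$ are evaluated at $(k_0,\kappa)$. Moreover,
$$\operatorname{Im}k^{(1)}=-\frac{4\varepsilon}d(1+O(\delta)),\qquad \Gamma:=-\operatorname{Im}k^{(2)}=\varepsilon\kappa^2\Big(\frac{k_0^2d\,\sigma^2}{1+q^2}+O(\delta)\Big).$$
At $\kappa=0$, $k^{(2)}$ is an embedded eigenvalue.

**(b) Nondegeneracy.** We have $\sigma=0$ exactly when $d_0=d/2$. There is $d_*\in(0,d/4)$, depending on $d$ and $m$, such that $q=0$ exactly when $d_0\in\{d_*,d-d_*\}$.

**(c) Fano resonance.** Let $\sigma\ne0$ and $\kappa\neq0$. Uniformly for bounded real $s$,
$$|T(k_*+s\Gamma)|=\frac{|s+q|}{\sqrt{(1+q^2)(1+s^2)}}+O(\delta).$$
There is a point $s=-q+O(\delta)$ where $T=0$. If $q\ne0$, there is a point $s=1/q+O(\delta)$ where $|T|=1$.

**(d) Enhancement.** Let $\sigma\neq0$, $\kappa\ne0$ and $k=k_*$. In the slit centred at $x_\pm$, for $t=\min(y,1-y)\ge\varepsilon$,
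$$u=\mp\frac{q-i}{k_0\sigma\,\kappa\varepsilon}\big(1+O(\eta+|\kappa|)\big)\sin\!\big(k(y-\tfrac12)-\tfrac{k_0}2\big)+O\big(1+|\kappa|^{-1}e^{-t/\varepsilon}\big).$$

**(e) Equal spacing.** If $d_0=d/2$, then $|T|=(1+q^2)^{-1/2}+O(\delta)$ on $\mathcal I_c$ for each fixed $c$.

Thus **(F) holds, with the exact values 0 and 1, whenever $d_0\notin\{d_*,d/2,d-d_*\}$.** These exclusions are not stated in [1], but they are necessary:

- At $d_0=d/2$, parts (b) and (e) show that there is neither a dip nor a peak.
- At $d_*$ and $d-d_*$, part (c) gives an exact zero. However, $\sup_{\mathcal I_c}|T|$ tends to a limit below 1 for each fixed $c$. This limit approaches 1 as $c\to\infty$.

Besides the proof itself, the exact values, the uniformity in $(\varepsilon,\kappa)$ and this classification are new relative to [1].

Reduction to the apertures is standard [1, 3]. The use of symmetry to obtain exact zeros follows [4, 5]. Separating a Hermitian part from one radiation term is the reactance viewpoint of circuit models such as [7]. The persistent eigenvalue at $d_0=d/2$ is of the kind noted in [8]. No result from these papers is used below.

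## 2. Reduction to a 3×3 system

### The two parities

Put $\omega=(k-k_0)/2$ and $\Theta(y)=k(y-\frac12)-\frac{k_0}2$. The fundamental slit modes $\sin\Theta$ and $\cos\Theta$ have opposite parities about $y=\frac12$. Call these parities *resonant* and *nonresonant*. The ratio of value to derivative at $y=1$ is, respectively,
$$\lambda=\frac{\tan\omega}k\qquad\text{or}\qquad\lambda=-\frac{\cot\omega}k .$$

For each parity, seek a solution whose propagating part in $y>1$ is
$$e^{i\kappa x}\big(ae^{-i\zeta(y-1)}+(U-a)e^{i\zeta(y-1)}\big).$$
Resonances correspond to $a=0$. For $a=1$, denote the two reflection coefficients $U-1$ by $R_{\rm r}$ and $R_{\rm n}$. The scattering solution is the average of the two solutions, so
$$|T|=\tfrac12|R_{\rm r}-R_{\rm n}|.\tag{1}$$

### Matching at the apertures

Let $I=(-\frac12,\frac12)$, $e_0=1$, and $e_l(X)=\sqrt2\cos l\pi(X+\frac12)$ for $l\geq1$. Write $\langle f,g\rangle=\int_Ifg$. The Neumann data
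$$\varphi_\pm(X)=\varepsilon\,\partial_yu(x_\pm+\varepsilon X,1)$$
belong to $V=\widetilde H^{-1/2}(I)$. This space has dual $V'=H^{1/2}(I)$ and the equivalent norm
$$\|\varphi\|^2=\sum_{l\ge0}(1+l)^{-1}|\langle\varphi,e_l\rangle|^2.$$

We separate variables above the slab and in the slits. Define
$$G(x)=\sum_{n\neq0}\frac{e^{i\kappa_nx}}{d\gamma_n},\qquad N\varphi=\sum_{l\ge1}n_l\langle\varphi,e_l\rangle e_l .$$
Here $\nu_l=\sqrt{l^2\pi^2-\varepsilon^2k^2}$, and $n_l$ is $\nu_l^{-1}\coth(\nu_l/2\varepsilon)$ for even parity and $\nu_l^{-1}\tanh(\nu_l/2\varepsilon)$ for odd parity. In both cases $n_l=(1+O(\varepsilon^2))/(l\pi)$, uniformly in $l$.

The trace of $u$ on $y=1$ from above is $Ue^{i\kappa x}-G*\partial_yu$. From inside slit $j$ it is $\varepsilon^{-1}\lambda\langle\varphi_j,1\rangle+N\varphi_j$. The zeroth Rayleigh coefficient of $\partial_yu$ is $i\zeta(U-2a)$. Hence the problem is equivalent to
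$$\frac\lambda\varepsilon\langle\varphi_j,1\rangle+N\varphi_j+\sum_{j'=\pm}\int_IG\big(x_j-x_{j'}+\varepsilon(X-Y)\big)\varphi_{j'}(Y)\,dY-Ue^{i\kappa(x_j+\varepsilon X)}=0,\quad j=\pm,\tag{2}$$
$$-\sum_{j=\pm}\big\langle\varphi_j,e^{-i\kappa(x_j+\varepsilon X)}\big\rangle+\frac i\tau U=\frac{2ia}\tau .\tag{3}$$
For real $k,\kappa$ we have $G(-x)=\overline{G(x)}$. So this system is Hermitian apart from the term $iU/\tau$.

Write the fluxes as $\langle\varphi_\pm,1\rangle=e^{i\kappa x_\pm}(P\pm Q)$, and let $J=\operatorname{diag}(1,-1,1)$.

**Lemma.** On a fixed complex bidisc $|k-k_0|<r$, $|\kappa|<r$, and for small $\varepsilon$, the system (2)–(3) is equivalent to
$$M\begin{pmatrix}P\\Q\\U\end{pmatrix}=\begin{pmatrix}0\\0\\ia/\tau\end{pmatrix},\qquad M=\begin{pmatrix}z+h+C&-iS&-1\\ iS&z+h-C&0\\-1&0&i/(2\tau)\end{pmatrix}+E,\tag{4}$$
where
$$z=\frac\lambda\varepsilon-\frac{\ln\varepsilon}\pi+\ell.$$
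The matrix $E$ is holomorphic in $(k,\kappa)$, is $O(\varepsilon)$, and is Hermitian for real $(k,\kappa)$. It satisfies $E(k,-\kappa)=JE(k,\kappa)J$. Solutions satisfy $\|\varphi_\pm\|=O(|P|+|Q|+|U|)$.

*Proof.* **The kernel.** Put $g(x)=G(x)+\pi^{-1}\ln|x|$. We have
$$\frac1{d\gamma_n}=\frac1{2\pi|n|}+O(n^{-2}),\qquad \sum_{n\ne0}\frac{e^{2\pi inx/d}}{2\pi|n|}=-\frac1\pi\ln\Big|2\sin\frac{\pi x}d\Big|.$$
So $g$ is continuous on $(-d,d)$ and $g(0)=h$. Since $\kappa_n/\gamma_n=\operatorname{sgn}n+O(n^{-2})$,
$$g'(x)=\Big[\frac1{\pi x}-\frac{e^{i\kappa x}}d\cot\frac{\pi x}d\Big]+\sum_{n\ne0}O(n^{-2})\,e^{i\kappa_nx}.$$
The bracket is smooth and the sum lies in $H^1$. Thus $g\in H^2_{\rm loc}(-d,d)$, boundedly and holomorphically in $(k,\kappa)$.

Consequently the kernels
$$g(\varepsilon(X-Y))-h,\qquad G(\pm d_0+\varepsilon(X-Y))-G(\pm d_0)$$
are $O(\varepsilon)$ in $H^2(I\times I)$. The cosine coefficients of any kernel $K$ satisfy $\sum(1+l^2)(1+l'^2)|K_{ll'}|^2\lesssim\|K\|_{H^2}^2$. So these kernels define operators $V\to V'$ of norm $O(\varepsilon)$.

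**The fixed operator.** Define the bounded, real, symmetric operator $A:V\to V'$ by
$$A\varphi=-\frac1\pi\int_I\ln|X-Y|\,\varphi(Y)\,dY+\sum_{l\ge1}\frac{\langle\varphi,e_l\rangle}{l\pi}e_l .$$
On $V_0=\{\psi\in V:\langle\psi,1\rangle=0\}$, the first term has the nonnegative form $\frac1{2\pi}\int|\hat\psi(\xi)|^2|\xi|^{-1}d\xi$, and the second term is coercive. By Lax–Milgram there is a unique $\varphi_*\in1+V_0$ such that $A\varphi_*$ is constant. It is real and even, by uniqueness. We define $\ell=A\varphi_*$.

**Elimination.** Write $\varphi_\pm=e^{i\kappa x_\pm}\big((P\pm Q)\varphi_*+\psi_\pm\big)$ with $\psi_\pm\in V_0$. Since $G(\pm d_0)=e^{\pm i\kappa d_0}(C\pm iS)$, equations (2)–(3) become
$$(z+h)(P\pm Q)+(C\pm iS)(P\mp Q)-U+A\psi_\pm=\mathcal E_\pm,$$
$$-2P+\frac i\tau U=\frac{2ia}\tau+\mathcal E_0 .$$
The errors are linear in $(P,Q,U,\psi_+,\psi_-)$, holomorphic in $(k,\kappa)$, and of norm $O(\varepsilon)$. They do not involve $\lambda$.

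Testing the first line against $V_0$ removes every constant term. Coercivity and a Neumann series then determine $\psi_\pm=O(\varepsilon)(|P|+|Q|+|U|)$ uniquely. Now test the first line against $\varphi_*$, using $\langle\varphi_*,A\psi_\pm\rangle=0$. Half the sum and half the difference of these two equations, together with half the second line, give (4).

For real parameters, $M-\operatorname{diag}(0,0,i/(2\tau))$ is half a Schur complement of a Hermitian form. Hence $E$ is Hermitian. The reflection $x\mapsto-x$ sends $(\kappa,P,Q,U)$ to $(-\kappa,P,-Q,U)$, which gives the symmetry. ∎

## 3. The transmission is the sine of a phase

Let $D=-2i\tau\det M$, and let $\Delta_2$ be the upper left $2\times2$ minor of $M$. For real parameters, $M$ is Hermitian apart from the term $i/(2\tau)$, so $\operatorname{Re}D=\Delta_2$. If $a=1$ and $D\ne0$, Cramer's rule gives $U=2\Delta_2/D$. Therefore
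$$U-1=\overline D/D.\tag{5}$$

For the nonresonant parity, $\varepsilon/\lambda=-\varepsilon k\tan\omega=O(\varepsilon)$. Take $(\lambda P/\varepsilon,\lambda Q/\varepsilon,U)$ as unknowns. The first two are combinations of the mean values of $u$ on the apertures, so this form of the system is also valid at $k=k_0$. Its matrix is
$$\begin{pmatrix}1&0&-1\\0&1&0\\0&0&i/(2\tau)\end{pmatrix}+O(\eta).$$
Thus this parity has no resonances in the disc, and for $a=1$ the new unknowns are bounded. So $P,Q=O(\varepsilon)$, and the last row of (4) gives $U=2+O(\varepsilon)$. By (5), for real parameters $R_{\rm n}=e^{2i\chi}$ with $\chi$ real, continuous and $O(\varepsilon)$.

From now on $M$, $D$ and $z$ refer to the resonant parity. By (1) and (5), for real parameters with $D\neq0$,
$$|T|=|\operatorname{Im}W|,\qquad W:=e^{i\chi}\frac D{|D|},\qquad |W|=1.\tag{6}$$
This identity is exact.

## 4. The zeros of $D$: proof of (a)

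Shrink $r$ so that $b$ is holomorphic and bounded away from zero, and $\lambda(k)$ is injective. Note that $\lambda(k_0)=0$ and $\lambda'(k_0)=1/(2k_0)$. We use $z$ as a coordinate in place of $k$; it is real exactly when $k$ is real. For bounded $z,z'$ and the corresponding $k,k'$,
$$k=k_0+2k_0\varepsilon\Big(z+\frac{\ln\varepsilon}\pi-\ell\Big)+O(\eta^2),\qquad k-k'=2k_0\varepsilon(z-z')(1+O(\eta)).\tag{7}$$

Expanding the determinant in (4) gives
$$D=(z+h+i\tau)^2-b^2+O\big(\varepsilon(1+|z|)^2\big).$$
So all zeros lie in $|z|<L/2$, for a large fixed $L$. On $|z|\le L$ we have $k=k_0+O(\eta)$, and therefore
$$D=(z-z_1^0)(z-z_2^0)+O(\eta),\qquad z_j^0(\kappa):=\big[-h-i\tau+(-1)^jb\big](k_0,\kappa).$$
The two points $z_j^0$ are uniformly separated. By Rouché's theorem, $D$ has exactly two zeros, $z_j=z_j^0+O(\eta)$, for every complex $|\kappa|<r$. They are simple, hence holomorphic in $\kappa$. They are even in $\kappa$ because $D$ and $z_j^0$ are. Also
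$$D=(z-z_1)(z-z_2)(1+O(\eta))\qquad(|z|\le L),\tag{8}$$
since the quotient is holomorphic and equals $1+O(\eta)$ on $|z|=L$.

At $\kappa=0$ we have $M=JMJ$, so $Q$ decouples and $M_{22}$ is a factor of $D$. This entry equals $z-z_2^0(0)+O(\eta)$ and is real for real $z$. Hence it has a real zero within $O(\eta)$ of the real number $z_2^0(0)$, and this zero must be $z_2(0)$. The null vector $(0,1,0)$ has $U=0$, so its field decays away from the slab. This is the embedded eigenvalue.

The function $f=z_2-z_2^0$ is holomorphic, even and $O(\eta)$ on $|\kappa|<r$, and $f(0)$ is real. Schwarz's lemma gives $f(\kappa)-f(0)=O(\eta\kappa^2)$. Also
$$b=C+i\tau+\frac{S^2}{2(C+i\tau)}+O(\kappa^4).$$
At $(k_0,0)$ we have $C+i\tau=(q+i)/(k_0d)$. So for real $\kappa$,
$$\operatorname{Im}z_2=-\kappa^2\Big(\frac{k_0d\,\sigma^2}{2(1+q^2)}+O(\delta)\Big),\qquad z_2-z_1=\frac{2(q+i)}{k_0d}+O(\delta).\tag{9}$$
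Part (a) now follows from (7). For the imaginary parts, take $z=z_j$ and $z'=\overline{z_j}$. ∎

## 5. The two constants: proof of (b)

Let $\mu=md/2<1$. The definitions give
$$C(k_0,0)=\frac1\pi\sum_{n\ge1}\frac{\cos n\theta}{(n^2-\mu^2)^{1/2}},\qquad \sigma=-\frac d{2\pi^2}\sum_{n\ge1}\frac{n\sin n\theta}{(n^2-\mu^2)^{3/2}} .$$
Put $w(t)=\sum_{p\ge0}(\mu t/2)^{2p}/(p!)^2$, so that $1\le w(t)\le e^{\mu t}$. The binomial series gives
$$(n^2-\mu^2)^{-1/2}=\int_0^\infty e^{-nt}w\,dt,\qquad n(n^2-\mu^2)^{-3/2}=\int_0^\infty te^{-nt}w\,dt.$$
For fixed $\theta$, the partial sums of $\sum_{n\ge1} e^{-nt+in\theta}$ are $O(e^{-t})$. We may therefore sum under the integral sign:
$$C(k_0,0)=\frac1{2\pi}\int_0^\infty\frac{\cos\theta-e^{-t}}{\cosh t-\cos\theta}\,w\,dt,\qquad \sigma=-\frac{d\sin\theta}{4\pi^2}\int_0^\infty\frac{t\,w\,dt}{\cosh t-\cos\theta}.$$
Thus $\sigma=0$ exactly when $\theta=\pi$.

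The first integrand is strictly increasing in $\cos\theta$ and is negative when $\cos\theta\le0$. As $\theta\downarrow0$ it increases to a function asymptotic to $2/t$ at $t=0$, so the integral tends to $+\infty$. Hence $q$ vanishes for exactly one value of $\cos\theta$, and that value lies in $(0,1)$. ∎

## 6. Proofs of (c), (d) and (e)

**Proof of (c).** Let $k=k_*+s\Gamma$, so that $k-k^{(2)}=\Gamma(s+i)$. By (7), (8) and (9),
$$D=\sigma^2\kappa^2\,\frac{(q+i)(s+i)}{1+q^2}\,(1+O(\delta)).\tag{10}$$
The function $W$ in (6) is therefore continuous in $s$, and
$$W=\frac{(qs-1)+i(s+q)}{\sqrt{(1+q^2)(1+s^2)}}+O(\delta).$$
This gives the line shape. The imaginary part of $W$ changes sign within $O(\delta)$ of $s=-q$, and at its zero $T=0$. If $q\ne0$, the real part changes sign within $O(\delta)$ of $s=1/q$. At its zero $|T|=1$, because $|W|=1$. ∎

**Proof of (d).** The entries $E_{21},E_{23},E_{32}$ are odd in $\kappa$, hence $O(\varepsilon\kappa)$. At $k=k_*$ we thus have $M_{21}=i\kappa(\sigma+O(\delta))$ and $M_{23}=O(\varepsilon\kappa)$. Cramer's rule and (10) give
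$$Q=\frac{2(M_{13}M_{21}-M_{11}M_{23})}D=-\frac{2(q-i)}{\sigma\kappa}(1+O(\delta)).$$
By (5), $|U|\le2$, and the last row of (4) then gives $P=O(1)$.

The fundamental mode of the resonant solution in slit $\pm$ is
$$\frac{e^{i\kappa x_\pm}(P\pm Q)}{\varepsilon k\cos\omega}\,\sin\Theta(y).$$
Half of this is the main term in (d). For $l\ge1$, the $l$-th mode is $O(\|\varphi_\pm\|e^{-lt/\varepsilon})$, and $\|\varphi_\pm\|=O(1/|\kappa|)$ by the Lemma. For $t\ge\varepsilon$ these modes sum to $O(|\kappa|^{-1}e^{-t/\varepsilon})$. The nonresonant solution is $O(1)$ there, by §3 and the same bound on higher modes. ∎

**Proof of (e).** If $d_0=d/2$, the map $u\mapsto e^{-i\kappa d/2}u(x+d/2,y)$ is a symmetry of the problem. It sends $(P,Q,U)$ to $(P,-Q,U)$, so $M=JMJ$ for every $\kappa$. Thus $U$ is determined by the $(P,U)$ block alone, and (5) and (6) hold with $D$ replaced by
$$D/M_{22}=z+h+C+2i\tau+O(\varepsilon).$$
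On $\mathcal I_c$ we have $z=C-h+O(\delta)$. This expression is then $2(q+i)/(k_0d)+O(\delta)$, and (6) gives (e). ∎

## 7. Comparison with the formulas in [1]

The constants of [1] are related to ours by
$$\frac1\alpha=-\ell-\frac{2\ln2}\pi,\qquad \gamma=-h-i\tau+\frac{2\ln2}\pi,\qquad \beta^\pm=-e^{\pm i\kappa d_0}(C+i\tau\pm iS).$$
The first identity holds because $A$ has kernel $-\rho(X,Y)-2\ln2/\pi$, where $\rho$ is the kernel used in [1].

At $\kappa=0$, part (a) is exactly the expansion in [1, §4.2]. For $\kappa\ne0$ we have $b^2=\beta^+\beta^-$, so $b=-\frac12(\beta^++\beta^-)+O(\kappa^2)$. Part (a) therefore gives the expansion in [1, §4.3] with an additional remainder $O(\kappa^2\varepsilon)$. That term occurs in the proof there but is omitted from the statement.

When $|\kappa|\ge\eta$, the error in the amplitude in (d) is $O(1/\varepsilon)$, as in [1, §5.3]. The profile is $\pm\cos k(y-\frac12)$ for odd $m$ and $\pm\sin k(y-\frac12)$ for even $m$. These two labels are interchanged in the statement in [1].
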